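# The Irreducible Background from Coalescences of NS-NS Binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which part of the gravitational wave background from double neutron star coalescences cannot be removed from the data by any method. The sources form a Poisson population, and their signals may overlap arbitrarily. We first prove an explicit lower bound on the residual of every subtraction procedure. We then obtain the exact asymptotic residual of the best one. A source of signal-to-noise ratio $\rho$ remains in the background with probability $\Phi(\rho_*-\rho)$, where $\Phi$ is the normal distribution function. Here $\rho_*^2$ is twice the logarithm of the number of distinguishable waveforms per source. The duty cycle plays no role. For illustrative third generation parameters, at least 93% of the power of the sources with $\rho\le4$ survives any subtraction. For illustrative advanced LIGO parameters, the same sources are within 0.1 in total variation of a Gaussian background after one year, including those usually classified as "popcorn" or shot noise.

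## 1. Introduction

Most coalescences of double neutron stars (DNS) are too faint to be seen individually by present interferometers, and their superposition forms a stochastic background. Regimbau & de Freitas Pacheco (2006, hereafter RP) computed its spectrum and divided the sources according to the duty cycle $D$, the mean number of signals simultaneously in band. They assigned the events beyond $z_*=0.23$ ($D>1$) to a continuous Gaussian background, and nearer events to popcorn ($0.1<D<1$) or shot noise. The predicted amplitude has since been revised to $\Omega_{gw}(25\,{\rm Hz})=2.3^{+4.1}_{-1.8}\times10^{-11}$ (LVK 2026), but the classification is still in use (e.g., Bagui et al. 2026).

Overlap in time does not by itself prevent signals from being resolved (Rosado 2011; Johnson et al. 2024), and whether a signal is stochastic depends on the detector (Cornish & Romano 2015). Current forecasts therefore choose a signal-to-noise threshold and a subtraction scheme, and then evaluate the residual (Cutler & Harms 2006; Sachdev et al. 2020; Zhou et al. 2023; Pan & Yang 2023; Belgacem et al. 2024). They do not exclude a better scheme. Cornish (2003) estimated a confusion limit for LISA by counting information.

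Searches that exploit the non-Gaussianity of the background were developed by Drasco & Flanagan (2003) and Smith & Thrane (2018), and applied to DNS by Hernandez Vivanco et al. (2019). Renzini et al. (2024) studied which sources inform them. Boybeyi et al. (2026a,b) wrote the exact likelihood and constructed approximations to it. To our knowledge, none of these works gives the smallest residual that an arbitrary analysis can reach.

In this work we calculate that residual. For orthogonal signals, the threshold we find is the classical one of sparse estimation (Donoho & Johnstone 1994). Its sharpness is related to the "all-or-nothing" transitions of Reeves et al. (2019) and Niles-Weed & Zadik (2020). We borrow from that literature the idea of comparing the area under the error curve with an entropy, and from Ingster (1997) the truncation of a second moment. What is new is the treatment of a continuous family of overlapping signals, with an arbitrary distribution of amplitudes, including the shape of the transition. All results are analytic.

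The population is described in §2. In §3 we derive the irreducible background, and in §4 we bound the sensitivity of non-Gaussian searches. The conclusions are given in §5.

## 2. The Source Population

The network records $d=n+h$. The noise $n$ is stationary and Gaussian, with spectrum $S_a(f)$ in detector $a$. With the usual inner product

$$(x|y)=\sum_a4\,{\rm Re}\int_0^\infty\frac{\tilde x_a\tilde y_a^*}{S_a}\,df ,$$

the variable $(n|s)$ is normal with variance $|s|^2=(s|s)$. For a random signal $Y$ we write $\|Y\|^2={\rm E}|Y|^2$.

The signal $h=\sum_is_i$ is a sum over a Poisson process of intensity $\lambda(ds)$, independent of $n$. Coalescence times are uniform in an interval of length $T$ and independent of the other parameters. We write $s=\rho\hat s$ with $|\hat s|=1$, and take $\rho$ to be bounded. The expected number of sources is $K=RT$, of which $dK$ lie in $d\rho$. Rotating a source by $90^\circ$ about the line of sight reverses its sign, so $\lambda$ is invariant under $s\to-s$. The total power is

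$$P=\|h\|^2=\int\rho^2\,dK .$$

We may take $h$ to be a subpopulation selected by $\rho$ or by redshift. Louder events, glitches and other independent contributions can only hinder the analyst, so our impossibility results remain true in their presence.

Let $\mu=(\hat s|\hat s')$ be the overlap of two independent sources with the same $\rho$, and let $\langle\cdot\rangle$ denote the average over sources at fixed $\rho$. We need two numbers $M_2$ and $M_4$ such that, for every $\rho$,

$$\langle\mu^2\rangle\le1/M_2,\qquad\langle\mu^4\rangle\le1/M_4 .\tag{1}$$

Roughly, $M_2$ counts independent data samples and $M_4$ counts distinguishable waveforms.

Put $e_a=2\tilde s_a/(\rho\sqrt{S_a})$ and $w=\sum_a|e_a|^2$, so that $\int w\,df=1$. Choose a bandwidth $B$ with $\int w^2df\le1/B$ for all sources. In the quadrupole approximation used by RP, and for detectors with a common noise shape,

$$e_a=\alpha_a\sqrt{w(f)}\,\exp\left\{-i\left[2\pi f(t+\delta_a)+\varphi+\tfrac{6\pi}5f_0\tau(f/f_0)^{-5/3}\right]\right\}.\tag{2}$$

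Here $\sum|\alpha_a|^2=1$, the $\delta_a$ are propagation delays, and $\varphi$ is uniform. The chirp time $\tau$ is the time to coalescence from a reference frequency $f_0$.

**Lemma.** (i) For any waveforms, equation (1) holds with $M_2=M_4=2BT$.

(ii) For the chirps (2), suppose that $g=w(f)(f/f_0)^{11/6}$ is unimodal with maximum $g_m$, and that the density of $\tau$ at fixed $\rho$ is at most $1/\sigma$. If $N=\pi\sigma/(3g_m^2f_0)\ge1$, one may take

$$M_4=\frac83\,BT\,\frac N{1+\ln N}.\tag{3}$$

*Proof.* (i) As a function of the relative time shift, $\mu={\rm Re}\,m(t)$. The function $m$ contains only positive frequencies, with amplitude at most $\sqrt{ww'}$. Parseval's identity gives $\int\mu^2dt\le1/(2B)$. The shift has density at most $1/T$, and $\mu^4\le\mu^2$.

(ii) Averaging over $\varphi$ gives $\langle\mu^4\rangle=\frac38\langle|m|^4\rangle$. The function $m$ is a combination of time shifts of

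$$m_0(t)=\int w\,e^{-i(2\pi ft+\Theta)}df,\qquad\Theta=\tfrac{6\pi}5f_0\,\Delta\tau\,(f/f_0)^{-5/3},$$

with coefficients of total modulus $\sum|\alpha_a\alpha_a'|\le1$. Hence

$$\int|m|^4dt\le\int|m_0|^4dt=\int|A(q)|^2dq,\qquad A(q)=\int w(f)\,w(f+q)\,e^{-i\theta}df,$$

where $\theta=\Theta(f+q)-\Theta(f)$. For $q>0$, write $f+q=fe^{2y}$. Direct differentiation gives

$$\frac{w(f)w(f+q)}{|\theta'|}=\frac{3f_0}{16\pi q|\Delta\tau|}\,g(f)\,g(f+q)\,\kappa,\qquad\kappa=\frac{8\sinh y}{3\sinh(8y/3)} .$$

The factor $\kappa$ lies in $(0,1]$ and is monotonic in $f$. Decomposing each factor into its level sets, $g(f)g(f+q)\kappa$ is a superposition of indicator functions of intervals, with total weight at most $g_m^2$. On any interval, $|\int\theta'e^{-i\theta}df|\le2$. Therefore

$$|A(q)|\le\min\left(\frac1B,\ \frac{3g_m^2f_0}{8\pi|q\,\Delta\tau|}\right).$$

We integrate the square over $q$, and also use $\int|m_0|^4dt\le\int|m_0|^2dt\le1/B$. This gives

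$$\int|m|^4dt\le\frac1B\min\left(1,\frac{\sigma}{2N|\Delta\tau|}\right).$$

The average of the minimum is largest when $\Delta\tau$ is uniform on $[-\sigma/2,\sigma/2]$, and then equals $(1+\ln N)/N$. ∎

For numerical illustration we take noise that is white above $f_0$ and infinite below, and we let the inspiral fill the band. Then $w=\frac4{3f_0}(f/f_0)^{-7/3}$, $B=33f_0/16$ and $N=3\pi\sigma f_0/16$. Table 1 lists two sets of inputs, which are representative rather than fitted. The chirp time of a local $1.4+1.4\,M_\odot$ binary is 25 s at 40 Hz and 1000 s at 10 Hz. The advanced LIGO counts are Euclidean, with ten events per year above $\rho=8$.

**Table 1.** Inputs and resulting constants for $T=1$ yr.

| | $f_0$ | $\sigma$ | Bound on $dK/d\rho$ | $M_2$ | $M_4$ |
|---|---|---|---|---|---|
| Advanced LIGO | 40 Hz | 3.5 s | $15360\,\rho^{-4}$ | $5.2\times10^9$ | $>10^{11}$ |
| Third generation | 10 Hz | 70 s | $10^4$ | $1.3\times10^9$ | $>10^{11}$ |

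We use three standard identities.

- The Mecke formula (Last & Penrose 2017): ${\rm E}\sum_iF(s_i,h)=\int\lambda(ds)\,{\rm E}F(s,h+s)$.
- The Cameron–Martin shift: ${\rm E}F(n+s)={\rm E}[F(n)\ell_s]$, where $\ell_s=e^{(n|s)-\rho^2/2}$.
- Mehler's formula: ${\rm E}[\psi((n|\hat s))\,\psi((n|\hat s'))]=\sum_j\psi_j^2\mu^j$, where the $\psi_j$ are the coefficients of $\psi$ in orthonormal Hermite polynomials.

Throughout, $X$ denotes a standard normal variable.

## 3. The Gravitational Wave Background

A subtraction procedure is any function $y(d)$ that estimates $h$. It may use the true population model and unlimited computation. We define the power of the irreducible background as

$$Q=\min_y\|h-y(d)\|^2=P-\|\hat h\|^2,\qquad\hat h={\rm E}[h|d].$$

For a threshold $u>0$, split $h=h_>+h_\le$ according to whether $\rho_i+(n|\hat s_i)$ exceeds $u$. This is the output of the filter matched to source $i$, with the other sources absent. Define

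$$P_u=\int\rho^2\,\Phi(\rho-u)\,dK .$$

**Theorem 1.** For every $0<u\le\infty$, and at any duty cycle,

$$\sqrt{1-\frac QP}\le\sqrt{\frac{P_u}P}+\left[\frac1{M_2}\int(1+\rho)^2dK\right]^{1/2}+\left[\frac1{2M_4}\int e^{\rho^2}\Phi(u-2\rho)\,dK\right]^{1/2}.\tag{4}$$

*Proof.* Apply the Mecke formula and then the Cameron–Martin shift. For any estimator $y$,

$${\rm E}(y(d)|h_\le)=\int\lambda(ds)\,{\rm E}\left[(y(n+s+h)|s)\,1_{(n+s|\hat s)\le u}\right]={\rm E}(y(d)|G),\tag{5}$$

where

$$G=\int\lambda(ds)\,s\,\ell_s\,1_{(n|\hat s)\le u}.$$

The vector $G$ depends on the noise alone. This is why overlaps among the sources require no approximation.

For any function $\psi$, Mehler's formula and the sign symmetry give

$$\big\|\langle\hat s\,\psi((n|\hat s))\rangle\big\|^2=\sum_{j\ {\rm odd}}\psi_j^2\langle\mu^{j+1}\rangle .\tag{6}$$

For $G$ we have $\psi(x)=e^{\rho x-\rho^2/2}1_{x\le u}$. Then

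$$\psi_1={\rm E}[(\rho+X)1_{\rho+X\le u}]\in[-\tfrac12,\rho],\qquad{\rm E}\,\psi(X)^2=e^{\rho^2}\Phi(u-2\rho).$$

Since $\psi\ge0$, its odd part carries at most half of its mean square. We bound the term $j=1$ in (6) with $M_2$ and the others with $M_4$. The triangle inequality over $\rho$ yields

$$\|G\|\le\int\rho\left[\frac{\rho+1/2}{\sqrt{M_2}}+\left(\frac{e^{\rho^2}\Phi(u-2\rho)}{2M_4}\right)^{1/2}\right]dK .\tag{7}$$

At fixed $n$, $h_>$ is a Poisson sum with mean $H=\int\lambda(ds)\,s\,1_{\rho+(n|\hat s)>u}$. Consequently,

$$\|h_>\|^2=P_u+\|H\|^2,\qquad\|H\|\le\frac1{2\sqrt{M_2}}\int\rho\,dK .\tag{8}$$

The last inequality follows from (6), because the odd part of an indicator function is bounded by $1/2$.

Finally, by (5),

$$\|\hat h\|^2={\rm E}(\hat h|h)\le\|\hat h\|\,(\|h_>\|+\|G\|).$$

We insert (7) and (8) and use $\int\rho F\,dK\le(P\int F^2dK)^{1/2}$ to obtain (4). ∎

As an example, take the third generation inputs, the sources with $\rho\le4$, and $u=\infty$. Since $\int_0^4e^{\rho^2}d\rho<1.15\times10^6$, the three terms in (4) are at most $0$, $0.018$ and $0.240$. Thus

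$$Q>0.93\,P .$$

This holds even when every louder signal is known exactly.

We now show that Theorem 1 is asymptotically exact. Consider a sequence of populations and a parameter $L\to\infty$ that satisfy the following conditions.

- **(A1)** $\ln(M_4/K)\ge L-o(\sqrt L)$.
- **(A2)** All sources have $\rho=O(\sqrt L)$, and the possible signals can be divided into at most $Ke^{L+o(\sqrt L)}$ cells of diameter at most 1.
- **(A3)** $KL^2/M_2\to0$.

The first two conditions say that there are about $e^L$ waveforms per source. The third says that instrumental noise dominates the background. The distribution of $\rho$ is otherwise arbitrary.

**Theorem 2.** Assume (A1)–(A3), and let $\rho_*=\sqrt{2L}$. Then

$$Q=\int\rho^2\,\Phi(\rho_*-\rho)\,dK+o(K\rho_*^2).\tag{9}$$

Moreover, with $h_\le$ defined by the threshold $\rho_*$,

$$\|(h-\hat h)-h_\le\|^2=o(K\rho_*^2).\tag{10}$$

*Proof.* Let $Q(\gamma)$ be the minimum error in estimating $h$ from $d_\gamma=\sqrt\gamma\,h+n$. It is nonincreasing in $\gamma$. For a signal of finite mean square in independent Gaussian noise, the mutual information is (Guo et al. 2005)

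$$I(h;d_\gamma)=\frac12\int_0^\gamma Q(\gamma')\,d\gamma' .\tag{11}$$

*Step 1: a lower bound at each $\gamma$.* Choose $u$ by

$$u^2/2=\min\{L,\ln(M_4/K)\}-2\ln L .$$

By (A1), $u=\rho_*-o(1)$. The function $\psi$ in the proof of Theorem 1 satisfies $\psi\le e^{u^2/2}$ and ${\rm E}\psi\le1$, so $e^{\rho^2}\Phi(u-2\rho)\le e^{u^2/2}$.

Apply Theorem 1 to the signals $\sqrt\gamma\,s$. The last term in (4) is at most $1/L$, and the middle term is $o(L^{-1/2})$ by (A3). Since $P=O(KL)$, we have, uniformly for $\gamma\le3$,

$$Q(\gamma)\ge Q_0(\gamma)-o(K\sqrt L),\qquad Q_0(\gamma)=\int\rho^2\,\Phi(u-\sqrt\gamma\rho)\,dK .\tag{12}$$

*Step 2: an upper bound on the area.* Call a source loud if $\gamma\rho^2>u^2$, and let $K_l$ be the expected number of loud sources. Let $Z$ list their counts in the $M$ cells of (A2).

A nonnegative integer variable of mean $a$ has entropy at most $a+a\ln(1+1/a)$. By concavity, the entropy of $Z$ is at most

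$$K_l\,[1+\ln(1+M/K_l)]\le K_lu^2/2+o(K\sqrt L),$$

where we used $K_l\ln(K/K_l)\le K$.

Given $Z$, the sources are independent and each loud one has variance at most 1. Equation (11), applied conditionally, then bounds $I(h;d_\gamma|Z)$ by $\frac\gamma2\left(K+\int_{\gamma\rho^2\le u^2}\rho^2dK\right)$. The information $I(h;d_\gamma)$ is at most this quantity plus the entropy of $Z$. Hence, uniformly for $\gamma\le3$,

$$\int_0^\gamma Q\,d\gamma'\le\int\min(\gamma\rho^2,u^2)\,dK+o(K\sqrt L).\tag{13}$$

*Step 3: the two areas agree.* Subtracting $\int_0^\gamma Q_0\,d\gamma'$ from (13) gives

$$\int_0^\gamma(Q-Q_0)\,d\gamma'\le\int\Delta(\sqrt\gamma\rho)\,dK+o(K\sqrt L),$$

where

$$\Delta(r)=\int_0^r2x\,[1_{x<u}-\Phi(u-x)]\,dx .$$

By Jensen's inequality, $\Delta(\infty)=u^2-{\rm E}(u+X)_+^2\le0$. Therefore

$$\Delta(r)\le\int_0^r2x\,\Phi(x-u)\,dx\quad(r\le u),\qquad\Delta(r)\le\int_r^\infty2x\,\Phi(u-x)\,dx\quad(r>u).$$

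In both cases $\Delta(r)\le Cu\,e^{-(r-u)^2/4}$, with an absolute constant $C$.

Now average over $2\le\gamma\le3$, with $r=\sqrt\gamma\rho$. If $\rho\le u/4$, then $r<u/2$ and this bound is $O(1)$. Otherwise $dr/d\gamma\ge u/14$, and the average is again $O(1)$. Thus some $\gamma_1\in[2,3]$ satisfies

$$\int_0^{\gamma_1}(Q-Q_0)\,d\gamma\le o(K\sqrt L).$$

By (12), the same bound holds for the integral over any subinterval of $[0,\gamma_1]$.

*Step 4: the value at $\gamma=1$.* Fix $b>0$ and use the subinterval $[1-b/\sqrt L,\,1]$. Monotonicity gives

$$Q(1)\le Q_0(1-b/\sqrt L)+o(KL)\le Q_0(1)+O(bKL)+o(KL).$$

Since $b$ is arbitrary, this and (12) give $Q(1)=Q_0(1)+o(KL)$. Replacing $u$ by $\rho_*$ changes $Q_0(1)$ by $o(KL)$, which proves (9).

For (10), equation (5) implies

$$\|\hat h-h_>\|^2=\|h_>\|^2-\|\hat h\|^2+2\,{\rm E}(\hat h|G).$$

The first two terms both equal $P_u+o(KL)$, and $\|G\|^2=o(KL)$. So the whole expression is $o(KL)$. By the argument leading to (8), the sources with outputs between $u$ and $\rho_*$ contribute a mean square of at most $P(\rho_*-u)+PK/M_2=o(KL)$. We may therefore move the threshold to $\rho_*$. ∎

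Equation (10) also gives the spectrum. Let $\Pi$ select a frequency band or a detector. The estimator $\Pi\hat h$ is optimal for $\Pi h$. Combining (10) with the decomposition used in (8),

$$\min_y\|\Pi h-y(d)\|^2=\int|\Pi s|^2\,\Phi(\rho_*-\rho)\,\lambda(ds)+o(K\rho_*^2).\tag{14}$$

The irreducible spectrum is thus obtained by giving each source the weight $\Phi(\rho_*-\rho)$. This weight replaces the cut $z>z_*$ of RP and the chosen threshold of later forecasts.

It remains to check the hypotheses for the chirps (2). Take a fixed noise curve as in the Lemma, with a bounded band away from $f=0$. Let $Tf_0\ge1$, let the chirp times span a range $O(\sigma)$, and let $\rho=O(\sqrt L)$. Set $L=\ln(M_4/K)$ with $M_4$ from (3), so that

$$\rho_*^2=2\ln\left[\frac{8B}{3R}\,\frac N{1+\ln N}\right].\tag{15}$$

Condition (A1) holds by definition, and (A3) reads $RL^2/B\to0$. The waveform $\hat s$ is Lipschitz in its parameters, all of which have bounded ranges except $t$ and $\tau$. A grid with spacing proportional to $L^{-1/2}$ has $O(T\sigma L^p)$ cells for a fixed $p$. This proves (A2), because $\ln(1+\ln N)=O(\ln L)$.

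The duty cycle, of order $R\tau$, may tend to zero or to infinity under these conditions. The threshold does not depend on $T$. For the third generation inputs and $K=10^5$, we find $KL^2/M_2\approx0.015$ and $\rho_*\approx5.3$.

This last number is only a leading-order value. The corrections to $\rho_*$ are of order $\ln L/\sqrt L$ and decrease slowly. The fitting errors of resolved sources are part of the remainder in (9), and need not be small at realistic $L$. At finite $L$, the guaranteed statement is Theorem 1.

## 4. Detection

Sources that cannot be removed might still reveal their non-Gaussianity collectively, as RP suggested for the popcorn noise. We therefore compare $h$ with a Gaussian background of the same covariance, $C_h=\int\lambda(ds)\,s\otimes s$. Let $\delta$ be the total variation distance between the two distributions of the data. It is the largest change that the replacement can produce in the acceptance probability of any test.

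The following bound uses a Lindeberg-type interpolation. Related comparisons for scalar Lévy processes were obtained by Mariucci & Reiß (2018) and Carpentier et al. (2021).

**Theorem 3.** At any duty cycle,

$$\delta\le\frac1{2\sqrt{M_4}}\int\left(\cosh\rho^2-1-\tfrac12\rho^4\right)^{1/2}dK .\tag{16}$$

*Proof.* For $0\le\xi\le1$, let $d^\xi$ be the sum of $n$, a Poisson signal of intensity $\xi\lambda$, and a Gaussian signal of covariance $(1-\xi)C_h$, all independent. It suffices to consider tests $0\le F\le1$ that are smooth functions, with bounded derivatives, of finitely many filter outputs. For these,

$$\frac d{d\xi}{\rm E}F(d^\xi)=\int\lambda(ds)\,{\rm E}\left[F(d^\xi+s)-F(d^\xi)-\tfrac12\partial_s^2F(d^\xi)\right]={\rm E}[F(d^\xi)\,U].$$

The second equality follows from the Cameron–Martin shift and its second derivative, with

$$U=\int\lambda(ds)\left[\ell_s-1-\tfrac12\big((n|s)^2-\rho^2\big)\right].$$

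Since ${\rm E}U=0$ and $|F-\frac12|\le\frac12$, we have $\delta\le\frac12({\rm E}U^2)^{1/2}$.

By sign symmetry, the bracket in $U$ may be replaced by $\sum_{j\ge2}\rho^{2j}{\rm He}_{2j}((n|\hat s))/(2j)!$. By Mehler's formula, its average over sources at fixed $\rho$ has mean square

$$\sum_{j\ge2}\frac{\rho^{4j}\langle\mu^{2j}\rangle}{(2j)!}\le\frac{\cosh\rho^2-1-\rho^4/2}{M_4}.$$

The triangle inequality over $\rho$ completes the proof. ∎

We evaluate (16) with Table 1. The integrands are convex, so trapezoidal sums are upper bounds. With nodes $0,1,2,2.5,3$ followed by steps of $0.25$, and with nodes $0,1,1.5,2,2.25,2.5$, respectively,

$$\int_0^4\rho^{-4}\left(\cosh\rho^2-1-\tfrac12\rho^4\right)^{1/2}d\rho<3.9,\qquad\int_0^{2.5}\left(\cosh\rho^2-1-\tfrac12\rho^4\right)^{1/2}d\rho<6.3 .$$

Hence $\delta<0.1$ for the sources with $\rho\le4$ in advanced LIGO, and for those with $\rho\le2.5$ in the third generation network. On these sources, no search exceeds the detection probability of the best Gaussian search, at the same false alarm probability, by more than 0.1.

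In advanced LIGO, the sources with $2<\rho<4$ number at most 560 per year. With the 1000 s duration adopted by RP they have $D<0.02$ and would be classified as shot noise. They are nevertheless Gaussian to the accuracy just stated.

Theorem 3 also limits detection against noise alone. The relative entropy between the Gaussian model and pure noise is $\frac12{\rm tr}[C_h-\ln(1+C_h)]\le\frac14{\rm tr}\,C_h^2$. By Pinsker's inequality, a test with false alarm probability $\alpha$ has detection probability at most

$$\alpha+\delta+\tfrac12(S/N),\qquad(S/N)^2=\tfrac12{\rm tr}\,C_h^2 .\tag{17}$$

For two detectors with noise spectrum $S_n$, time averaging as in the Lemma gives $(S/N)^2\le4T\int(S_h/S_n)^2df$, where $S_h=3H_0^2\Omega_{gw}/(10\pi^2f^3)$ (Allen & Romano 1999). This includes auto-correlations and allows perfect overlap.

Take $\sqrt{S_n}=4\times10^{-24}\,{\rm Hz}^{-1/2}$ above 40 Hz, $H_0=68\ {\rm km\,s^{-1}Mpc^{-1}}$, and the central LVK (2026) amplitude with $\Omega_{gw}\propto f^{2/3}$. Then $S/N<0.17$ after one year. No method detects the sources with $\rho\le4$ with probability above $\alpha+0.2$. At this noise level the single-detector horizon at $\rho=8$ is about 430 Mpc, so these sources include every $1.4+1.4\,M_\odot$ binary beyond $z\approx0.3$.

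## 5. Conclusions

We have replaced the duty cycle criterion for the DNS background by a statement about all possible analyses. Asymptotically, the best subtraction removes exactly the sources whose matched filter output exceeds $\rho_*$, however many of them overlap in time. The remaining spectrum is given by equation (14), with the threshold (15). At finite parameters, Theorem 1 bounds the residual of every procedure, and Theorem 3 bounds the gain of every non-Gaussian search.

Theorems 1 and 3 hold for arbitrary waveforms. The value (3) of $M_4$, and hence our numerical examples, assume leading-order phasing and the idealized inputs of Table 1. Theorem 2 is asymptotic and ignores computational cost. Finally, $Q$ measures the part of the signal that the data cannot reconstruct. A weaker cosmological background might still be separated from it statistically, for example through its spectral shape.
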